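# A direct proof of the paving theorem for subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Popa's theorem that finite subsets of a II₁ factor $M$ can be paved in operator norm over any finite index subfactor $N$, with a number of projections that does not depend on the subset. The partition is built by a maximality argument that preserves one operator inequality. No ultrapowers or free independence are used. The proof also lowers the number of projections from $\lceil 16\varepsilon^{-2}\rceil\cdot\lceil 4[M:N]\varepsilon^{-2}\rceil$ to $\lceil 4\varepsilon^{-2}\rceil$, which is the correct order for every such inclusion.

## Introduction

Popa proved in ([P97]) that if $N\subset M$ is a finite index inclusion of II₁ factors, then $E_{N'\cap M}(x)$ is a norm limit of averages of conjugates of $x\in M$ by unitaries of $N$. In ([P22]) he made this quantitative. Every finite subset of $M$ can be averaged to within $\varepsilon$ by a map $x\mapsto\sum_i p_ixp_i$, where $\{p_i\}_i\subset N$ is a partition of $1$ with at most $\lceil 16\varepsilon^{-2}\rceil\cdot\lceil 4[M:N]\varepsilon^{-2}\rceil$ projections.

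That proof has three stages. The free independence theorem of ([P92]) provides a partition in the ultrapower $N^\omega$. The norm estimate of ([PV15]), which rests on a dilation argument and on Kesten's theorem ([K59]), shows that this partition paves. Back in $N$, the estimate holds only off a projection of small trace. This defect is removed by a second partition, using the inequality of ([PP83]).

The purpose of this note is to construct the partition directly, with none of these three stages. The resulting statement contains the Theorem of ([P22]).

**Theorem.** *Let $N\subset M$ be* II₁ *factors with $[M:N]<\infty$, let $F\subset M$ be finite and let $\varepsilon>0$. Put $n=\lceil 4\varepsilon^{-2}\rceil$. Then $N$ contains projections $p_1,\dots,p_n$ of trace $1/n$, with sum $1$, such that*
$$\Big\|\sum_{i=1}^n p_ixp_i-E_{N'\cap M}(x)\Big\|\le\varepsilon\,\|x-E_{N'\cap M}(x)\|,\qquad\forall x\in F.$$
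*The same holds for every $n\ge3$ with $2\sqrt{n-1}/n<\varepsilon$.*

Since the bound does not involve the index, we can replace $M$ by matrices over $M$ and treat a single positive invertible element $b$. The claim then becomes that $E_{N'\cap M}(b^{-1})\le1$ allows a partition with $p_ibp_i\ge\theta p_i$, for any $\theta<1-1/n$. The hypothesis says that $b$ dominates a certain finite rank projection on $L^2M$.

We enlarge the $p_i$ gradually, keeping a lower bound of this kind for the unused projection $f=1-\sum_ip_i$. As long as $f\neq0$, the finite rank lower bound yields a lower bound by a small projection $a\le f$ of $N$ (Lemmas 1.1 and 1.2). We cut $a$ into $n$ pieces, each weakly close to $a/n$, and add one piece to each $p_i$. By weak compactness, this costs only the factor $1-1/n$ (Lemma 1.3). A maximal family therefore has $f=0$ (Lemma 1.4). In Section 2 we show that the order $\varepsilon^{-2}$ cannot be improved.

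*Earlier work.* Lemma 1.1 is an operator norm form of Popa's local quantization principle (A.1 in [P94]). We include a short proof, whose final dimension count is the observation behind (Lemma 1.4 in [P22]). For bounded elements and $N=M$, an exact version is due to Wen, Fang and Yao (Theorem 3.1 in [WFY24]).

Combining local quantization with maximality is Popa's incremental patching method. It is already present inside the proof of ([P92]), where it must control alternating words of all lengths. Controlling a resolvent instead is the idea of the barrier method of ([BSS09], [MSS13]).

The constant $2\sqrt{n-1}/n$ is the one obtained in ([PV15]) for ultraproducts of singular MASAs. When $N=M$, freeness in operator norm is now available from ([R26]), which also relies on ([P92]). Related recent results are the uniform estimate for unitary averages in (Lemma 4.7 in [BB26]) and the strong operator paving over MASAs in ([O26]). None of the results just listed is assumed below.

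## 1. Proof of the Theorem

Throughout, $N\subset M$ is a finite index inclusion of II₁ factors with trace $\tau$. We write $C=N'\cap M$ and $E=E_C$, and let $M$ act on $H=L^2M$ from the left. We use the following basic facts ([J82], [AP17]).

- The algebra $C$ is finite dimensional. For a projection $e\in M$, the right $N$-module $eH$ has dimension $[M:N]\tau(e)$.
- For a projection $0\ne f\in N$ and $d\ge1$, the inclusions $fNf\subset fMf$ and $N\subset \mathbb M_d(M)$ have finite index. Their relative commutants are $Cf$ and $\mathbb M_d(C)$.
- For $x\in M$, the element of least $\|\ \|_2$-norm in the $\|\ \|_2$-closed convex hull of $\{u^*xu\mid u\in\mathcal U(N)\}$ is $E(x)$.
- The map $E$ extends to a continuous positive map $L^1M\to C$. For $y\in N$ and $z\in L^1M$, one has $E(y)=\tau(y)1$ and $E(yz)=E(zy)$.

For self-adjoint operators $S,T$ and a subspace $L\subset H$, we say that $S\ge T$ *on* $L$ if $\langle S\xi,\xi\rangle\ge\langle T\xi,\xi\rangle$ for all $\xi\in L$.

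**Lemma 1.1.** *Let $z_1,\dots,z_n\in L^1M$ be self-adjoint with $E(z_i)=0$, and let $\delta>0$. There is a non-zero projection $a\in N$ such that $\|az_ia\|\le\delta$ for all $i$.*

*Proof.* Passing to $\operatorname{diag}(z_1,\dots,z_n)$ and $N\subset\mathbb M_n(M)$, it suffices to treat one element $z$. Put $\gamma=\delta/(3[M:N])$. We first find a projection $g\in N$ with $\|gzg\|_1<3\gamma\tau(g)$.

Write $z=x+z'$ with $x=x^*\in M$, $E(x)=0$ and $\|z'\|_1<\gamma$. Choose an integer $k>\gamma^{-2}\|x\|_2^2$. Using matrix units in $N$, identify $N\subset M$ with $\mathbb M_k(N_0)\subset\mathbb M_k(M_0)$, where $M_0$ carries its normalized trace, and write $x=(x_{jl})$. The element $x_0=\frac1k\sum_jx_{jj}$ has expectation $0$ onto $N_0'\cap M_0$. So there is a random unitary $u\in N_0$, taking finitely many values, whose mean satisfies $\|\mathbb E(u^*x_0u)\|_2<\gamma$.

Let $u_1,\dots,u_k$ be copies of $u$ and let $\zeta_1,\dots,\zeta_k$ be uniform on the unit circle, all independent. The column $v=k^{-1/2}(\zeta_ju_j)_j$ satisfies $v^*v=1$. Thus $g=vv^*\in N$ is a projection of trace $1/k$, and $\mathbb Eg=k^{-1}1$. We have
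$$v^*xv=\frac1k\sum_{j,l}\bar\zeta_j\zeta_l\,u_j^*x_{jl}u_l,\qquad \mathbb E(v^*xv)=\mathbb E(u^*x_0u).$$
The $k^2$ summands are pairwise uncorrelated random vectors in $L^2M_0$. Indeed, the diagonal ones are independent, and the characters $\bar\zeta_j\zeta_l$ with $j\ne l$ are distinct and non-trivial. Their variances therefore add, and
$$\mathbb E\|v^*xv\|_2^2\le\gamma^2+k^{-2}\sum_{j,l}\|x_{jl}\|_2^2=\gamma^2+k^{-1}\|x\|_2^2<2\gamma^2 .$$
Also $k\|gxg\|_1=\|v^*xv\|_1\le\|v^*xv\|_2$ and $k\,\mathbb E\|gz'g\|_1\le k\,\mathbb E\,\tau(g|z'|)=\|z'\|_1<\gamma$. Hence $k\,\mathbb E\|gzg\|_1<3\gamma$, and some value of $g$ is as required.

Let $e\in M$ be the spectral projection of $|gzg|$ for $(\delta,\infty)$. Then $\tau(e)\le\delta^{-1}\|gzg\|_1<\tau(g)/[M:N]$, that is, $\dim_N(eH)<\dim_N(gL^2N)$. So the right $N$-module map $gL^2N\ni\xi\mapsto e\xi\in eH$ has a non-zero kernel. This kernel equals $aL^2N$ for a projection $0\ne a\le g$ in $N$. Since $ea=0$, the element $aza=a(gzg)(1-e)a$ has norm at most $\delta$. $\square$

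For a projection $f\in N$, let $P_f$ be the orthogonal projection of $H$ onto the finite dimensional space $fC$. Thus $P_f\le f$. Since $\|fc\|_2^2=\tau(f)\|c\|_2^2$ for $c\in C$, we have $P_f=\tau(f)^{-1}fP_1f$ when $f\ne0$. For $y\in M_+$, $\beta>0$ and $f\neq0$,
$$f\le\beta y\iff f(y+s)^{-1}f\le\beta,\quad\forall s>0,\tag{1}$$
$$P_f\le\beta y\iff E\big(f(y+s)^{-1}f\big)\le\beta\tau(f),\quad\forall s>0.\tag{2}$$
Indeed, for any projection $P$ on $H$, the inequalities $P\le\beta(y+s)$ and $P(y+s)^{-1}P\le\beta$ both say that $\|(y+s)^{-1/2}P\|^2\le\beta$. This gives (1). It also gives (2), because $\langle(y+s)^{-1}fc,fc\rangle=\tau\big(c^*E(f(y+s)^{-1}f)c\big)$ for $c\in C$.

**Lemma 1.2.** *Let $f\in N$ be a non-zero projection, let $0<\delta<1$, and let $y_1,\dots,y_n\in M$ satisfy $y_i\ge P_f$. There is a non-zero projection $a\le f$ in $N$ such that, for all $i$,*
$$y_i\ge(1-\delta)a\qquad\text{and}\qquad y_i\ge(1-\delta\tau(a))P_{f-a}.$$

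*Proof.* By (2), the elements $f(y_i+s)^{-1}f$ have expectation at most $\tau(f)$. As $s\downarrow0$, they therefore increase and converge in $L^1(fMf)$ to some $h_i$, and $c_i=\tau(f)^{-1}E(h_i)$ satisfies $0\le c_i\le1$. The element $z_i=h_i-c_if$ has $E(z_i)=0$, so its expectation onto $Cf$ is $0$.

Put $\eta=\delta\tau(f)/2$. Lemma 1.1, applied to $fNf\subset fMf$, gives $0\ne a\le f$ with $\|az_ia\|\le\eta$ for all $i$. Shrinking $a$, we may assume $\tau(a)\le\tau(f)/2$, so that $\eta\le\delta\tau(f-a)$. Then
$$ah_ia=c_ia+az_ia\le1+\delta,$$
$$E\big((f-a)h_i(f-a)\big)=\tau(f-a)c_i-E(az_ia)\le\tau(f-a)+\eta\tau(a)\le(1+\delta\tau(a))\,\tau(f-a).$$
Since $f(y_i+s)^{-1}f\le h_i$ for all $s>0$, (1) and (2) give $a\le(1+\delta)y_i$ and $P_{f-a}\le(1+\delta\tau(a))y_i$. These imply the stated inequalities. $\square$

The next lemma combines two separate lower bounds into one, on a smaller subspace.

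**Lemma 1.3.** *Let $a\in N$ be a non-zero projection, $K\ge0$ a finite rank operator on $H$, and $\beta,\eta>0$. Let $y_1,\dots,y_n\in M$ satisfy $y_i\ge\beta a$ and $y_i\ge K$. Then $a$ is a sum of projections $q_1,\dots,q_n\in N$ of equal trace such that, for all $i$,*
$$y_i+\eta\ \ge\ \beta\big(1-\tfrac1n\big)q_i+K\quad\text{on }(1-a+q_i)H.$$

*Proof.* Take a copy of $L^\infty(\{1,\dots,n\}^{\mathbb N})$ in $aNa$, with the normalized trace given by the uniform product measure. Let $q_{i,m}$ be the indicator of the set where the $m$-th coordinate is $i$. Then $\sum_iq_{i,m}=a$, and $q_{i,m}\to a/n$ weakly as $m\to\infty$. We show that $q_i=q_{i,m}$ works for all large $m$.

Otherwise, for some $i$ and infinitely many $m$, there is a unit vector $\xi_m\in H$ with $a\xi_m=q_{i,m}\xi_m$ and
$$\langle(y_i-\beta a)\xi_m,\xi_m\rangle-\langle K\xi_m,\xi_m\rangle+\tfrac\beta n\|a\xi_m\|^2<-\eta.\tag{3}$$
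Along a subsequence, $\xi_m\to\xi$ weakly and $\|a\xi_m\|\to\rho$. Since $\|q_{i,m}\xi\|^2\to\|a\xi\|^2/n$, we have
$$\|a\xi\|^2=\lim_m\langle a\xi_m,q_{i,m}\xi\rangle\le\rho\,n^{-1/2}\|a\xi\|,$$
so $\rho^2/n\ge\|a\xi\|^2$. The first term in (3) is weakly lower semicontinuous, because $y_i-\beta a\ge0$. The second converges, because $K$ has finite rank. Thus the lower limit of the left side of (3) is at least
$$\langle(y_i-\beta a)\xi,\xi\rangle-\langle K\xi,\xi\rangle+\beta\|a\xi\|^2=\langle(y_i-K)\xi,\xi\rangle\ge0,$$
a contradiction. $\square$

**Lemma 1.4.** *Let $b\in M_+$ be invertible with $E(b^{-1})\le1$. Let $n\ge2$ and $\theta<1-1/n$. There are projections $p_1,\dots,p_n\in N$ of trace $1/n$, with sum $1$, such that $p_ibp_i\ge\theta p_i$ for all $i$.*

*Proof.* Choose $0<\delta<1$ so that $\alpha=(1-\delta)(1-1/n)$ satisfies $\alpha-2\delta\ge\theta$. Let $\mathcal W$ be the set of $n$-tuples $(p_i)_i$ of mutually orthogonal projections in $N$ of equal trace such that, with $f=1-\sum_ip_i$,
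$$b+2\delta\tau(1-f)\ \ge\ \alpha p_i+P_f\quad\text{on }(p_i+f)H,\qquad1\le i\le n.\tag{4}$$
Order $\mathcal W$ coordinatewise. It contains the zero tuple, since $b\ge P_1$ by (2).

Along a chain in $\mathcal W$, the projections $p_i$ and $f$ converge strongly. If the limit of $f$ is non-zero, then $P_f=\tau(f)^{-1}fP_1f$ converges as well, and (4), compressed by $p_i+f$, passes to the limit. If the limit is $0$, we drop the positive term $P_f$ before taking the limit. So every chain has an upper bound in $\mathcal W$, and there is a maximal element $(p_i)_i$.

Suppose that $f\ne0$ for this element. Since $P_f\le f$, (4) says that
$$y_i=(p_i+f)\big(b+2\delta\tau(1-f)-\alpha p_i\big)(p_i+f)\in M$$
satisfies $y_i\ge P_f$ on all of $H$. Take $a\le f$ from Lemma 1.2. Then apply Lemma 1.3 with $\beta=1-\delta$, $K=(1-\delta\tau(a))P_{f-a}$ and $\eta=\delta\tau(a)$. As $K\ge P_{f-a}-\delta\tau(a)$, we obtain $a=\sum_iq_i$ with
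$$y_i+2\delta\tau(a)\ \ge\ \alpha q_i+P_{f-a}\quad\text{on }(1-a+q_i)H.\tag{5}$$
Put $p_i'=p_i+q_i$ and $f'=f-a$. The projection $p_i'+f'$ lies under both $1-a+q_i$ and $p_i+f$. On its range, (5) therefore reads
$$b+2\delta\tau(1-f')\ge\alpha p_i'+P_{f'}.$$
So $(p_i')_i\in\mathcal W$, contradicting maximality.

Hence $f=0$, and (4) gives $p_ibp_i\ge(\alpha-2\delta)p_i\ge\theta p_i$. $\square$

*Proof of the Theorem.* For any partition of $1$ in $N$, we have $\sum_ip_ixp_i-E(x)=\sum_ip_i(x-E(x))p_i$. So we may assume that $F$ is a non-empty set of contractions with expectation $0$, and we need $\|p_ixp_i\|\le\varepsilon$ for all $i$ and all $x\in F$. If $\varepsilon\ge1$, any partition will do. If $\varepsilon<1$, then $n=\lceil4\varepsilon^{-2}\rceil$ satisfies $n\ge3$ and $2\sqrt{n-1}/n<2/\sqrt n\le\varepsilon$. It thus suffices to prove the last assertion.

The element
$$X=\bigoplus_{x\in F}\begin{pmatrix}0&x\\x^*&0\end{pmatrix}\in\mathbb M_{2|F|}(M)$$
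is a self-adjoint contraction with expectation $0$ onto the relative commutant of $N$. For a projection $p\in N$, we have $pXp\le\varepsilon$ if and only if $\|pxp\|\le\varepsilon$ for all $x\in F$. We now work with the inclusion $N\subset\mathbb M_{2|F|}(M)$, keeping the notation $E$.

Let $t=\sqrt{n-1}>1$ and $b=(t-X)/(t-t^{-1})$. By functional calculus,
$$(t-X)^{-1}=(t+X)(t^2-X^2)^{-1}\le\frac{t+X}{t^2-1}.$$
Hence $b^{-1}\le1+t^{-1}X$ and $E(b^{-1})\le1$. For any $\theta<1-1/n$, Lemma 1.4 gives a partition with $p_ibp_i\ge\theta p_i$, that is,
$$p_iXp_i\le\big(t-\theta(t-t^{-1})\big)p_i.$$
As $\theta\uparrow1-1/n$, the coefficient tends to $\frac tn+\frac{n-1}{nt}=\frac{2\sqrt{n-1}}n<\varepsilon$. Taking $\theta$ close enough to $1-1/n$ completes the proof. $\square$

## 2. Further remarks

**Definition 2.1** ([P22]). The paving size $\mathrm n_\infty(N\subset M;\varepsilon)$ is the least $r$ such that every finite $F\subset M$ satisfies the inequality of the Theorem for some partition of $1$ with at most $r$ projections of $N$, of arbitrary traces.

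Corollary 2.5 in ([P22]) places this number between $\varepsilon^{-1}$ and a bound of order $[M:N]\varepsilon^{-4}$, and that paper asks whether the exponent $4$ can be lowered. The following $L^2$-estimate, in the spirit of the one for MASAs in (Proposition 5.4 in [PV14]), shows that the right exponent is $2$.

**Lemma 2.2.** *Let $B\simeq\mathbb M_k(\mathbb C)$ be a unital subalgebra of $N$. Let $U\ni1$ be an orthonormal basis of $B$ consisting of unitaries, for instance the Weyl basis. If a projection $p\in N$ satisfies $\|pup\|\le\varepsilon$ for all $u\in U\setminus\{1\}$, then $\tau(p)\le\varepsilon^2+k^{-2}$.*

*Proof.* Since $k^{-2}\sum_{u\in U}upu^*=E_{B'\cap N}(p)$, we have
$$\tau(p)^2\le\|E_{B'\cap N}(p)\|_2^2=k^{-2}\sum_{u\in U}\|pup\|_2^2\le(k^{-2}+\varepsilon^2)\tau(p).\qquad\square$$

The elements of $F=U\setminus\{1\}$ have expectation $0$ onto $N'\cap M$, so paving them requires at least $(\varepsilon^2+k^{-2})^{-1}$ projections. Letting $k\to\infty$ and using the Theorem, we obtain:

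**Corollary 2.3.** *For every finite index inclusion of* II₁ *factors $N\subset M$ and every $\varepsilon>0$,*
$$\varepsilon^{-2}\le\mathrm n_\infty(N\subset M;\varepsilon)\le\lceil4\varepsilon^{-2}\rceil.$$

**Remark 2.4.** The values of $[M:N]$ and $|F|$ affect only the size of the projection $a$ in Lemma 1.1. The maximality argument needs just $a\ne0$, because the error in each step is proportional to $\tau(a)$. This is why neither quantity appears in the bound. Finiteness of the index cannot be dropped: for separable inclusions of infinite index, even the relative Dixmier property fails (Corollary 4.1 in [P97]).

## References

[AP17] C. Anantharaman, S. Popa: "An introduction to II₁ factors", book manuscript, UCLA.

[BB26] K. C. Bakshi, B. V. R. Bhat: *Two-sided Pimsner–Popa bases, extremality and index*, arXiv:2612.48213.

[BSS09] J. Batson, D. Spielman, N. Srivastava: *Twice-Ramanujan sparsifiers*, SIAM J. Comput. **41** (2012), 1704–1721.

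[J82] V. F. R. Jones: *Index for subfactors*, Invent. Math. **72** (1983), 1–25.

[K59] H. Kesten: *Symmetric random walks on groups*, Trans. Amer. Math. Soc. **92** (1959), 336–354.

[MSS13] A. Marcus, D. Spielman, N. Srivastava: *Interlacing families II: mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. **182** (2015), 327–350.

[O26] OpenAI: *Quadratic strong-operator paving over arbitrary maximal abelian subalgebras*, preprint, September 2026, github.com/openai/math.

[PP83] M. Pimsner, S. Popa: *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. **19** (1986), 57–106.

[P92] S. Popa: *Free independent sequences in type II₁ factors and related problems*, Astérisque **232** (1995), 187–202.

[P94] S. Popa: *Classification of amenable subfactors of type II*, Acta Math. **172** (1994), 163–255.

[P97] S. Popa: *The relative Dixmier property for inclusions of von Neumann algebras of finite index*, Ann. Sci. École Norm. Sup. **32** (1999), 743–767.

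[P22] S. Popa: *On the paving size of a subfactor*, arXiv:2210.04396.

[PV14] S. Popa, S. Vaes: *Paving over arbitrary MASAs in von Neumann algebras*, Anal. PDE **8** (2015), 1001–1023.

[PV15] S. Popa, S. Vaes: *On the optimal paving over MASAs in von Neumann algebras*, Contemp. Math. **671** (2016), 199–208.

[R26] L. Robert: *Strict comparison and selflessness*, arXiv:2609.15776.

[WFY24] S. Wen, J. Fang, Z. Yao: *A stronger version of Dixmier's averaging theorem and some applications*, J. Funct. Anal. **287** (2024).
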